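\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\NSP}{\mathrm{NSP}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\md}{mid}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

\begin{document}

\title{Hilbert's Fifth Problem for Local Bol Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the local form of Hilbert's fifth problem, associativity can be weakened to the Bol identity: every locally euclidean local Bol loop is real analytic near its identity. This covers local Moufang loops, and the same conclusion holds for topological local symmetric spaces. We first show that analyticity is equivalent to a ``no small subgroups'' condition, and then derive that condition from the recently announced Hilbert--Smith theorem. An example shows that no laws in two variables can replace the Bol identity.
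\end{abstract}
\maketitle

\section{Introduction}

\noindent Gleason \cite{Gl} and Montgomery and Zippin \cite{MZ1} proved that a locally euclidean group is a Lie group. Goldbring \cite{Go} proved the local version, the \emph{Local H5}: a locally euclidean local group is locally isomorphic to a Lie group. Van den Dries and Goldbring \cite{DG} then showed that every locally compact local group is locally isomorphic to a topological group. So for associative products, the local theory has been reduced to the global one.

Lie theory, however, does not stop at associative products. Mal'cev \cite{Ma} and Kuz'min \cite{Kz} extended it to analytic local Moufang loops, such as the unit octonions near $1$. Mikheev and Sabinin extended it to the larger class of analytic local Bol loops, where associativity is replaced by the law
$$x(y(xz))=(x(yx))z;$$
see \cite{Sa}. Bol loops include the geodesic loops of all symmetric spaces. The fifth problem has an evident counterpart here: is every locally euclidean local Bol loop, or at least every such Moufang loop, analytic? For background on topological loops see \cite{HS} and \cite{NS}. The earlier positive results known to us have additional hypotheses, such as differentiability, an invariant uniformity \cite{Hu}, or the assumption that the left translations generate a Lie group \cite{NS}.\footnote{The bibliography of \cite{En} lists a paper on the fifth problem for compact Moufang loops, attributed to Nagy, which we have not seen.}

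We answer the question affirmatively, for local Bol loops and for local symmetric spaces (Theorem \ref{T:main}). It follows that a connected locally euclidean Bol loop has a unique analytic structure. On the other hand, there is a loop on $\R^3$ which is not analytic, although any two of its elements lie in an abelian subgroup.

The Gleason--Yamabe lemmas, on which \cite{Go} rests, need a Haar measure, and we have none to start from. We argue geometrically instead. The point reflections $s_xy=x(y^{-1}x)$ of a Bol loop define ``arithmetic progressions.'' If there are no small infinite progressions, then nearby points are joined by unique geodesics. By coning along geodesics we find $n+1$ points on which any symmetry is determined, where $n$ is the dimension. Products of translations therefore form spaces of bounded dimension. A dimension count turns these spaces into a locally compact local group, to which the results of \cite{Go} apply. Thus we use the Local H5 for groups rather than reprove it.

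Several steps have antecedents. Uniqueness of midpoints is adapted from Kuranishi's argument for square roots \cite{Ku}, which is also used in \cite{Go}. Dyadic geodesics in spaces with reflections and midpoints are studied by Lawson and Lim \cite{LL}. The dimension count is a local version of an idea of Gleason and Palais \cite{GP}; see also \cite{BZ}. The passage between loops and reflections is classical \cite{Br,Gla,Ro}.

The equivalence of analyticity with the absence of small progressions (Theorem \ref{T:nsp}) uses only published results. To exclude small progressions we use the Hilbert--Smith theorem, exactly once, in Lemma \ref{L:small}. In dimensions at most three this theorem is published \cite{MZ,Pa}. In higher dimensions we quote it from the 2026 preprint \cite{OA}, whose proof we have not verified, and we do not know how to avoid it.

\section{Preliminaries}

\noindent This section contains the definitions, the two main statements, and the elementary algebra of progressions. An identity holds \emph{near} a point if it holds for all arguments in some neighborhood of that point. Any fixed finite computation with such identities is again valid near the point.

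\heading{Local Bol loops and reflection spaces}

\begin{df}
A \textbf{local Bol loop} is a hausdorff space $M$ with a point $1$, a continuous product defined near $(1,1)$, and a continuous map $x\mapsto x^{-1}$ defined near $1$, such that near $1$
$$1x=x1=x,\qquad x^{-1}(xy)=y,\qquad x(y(xz))=(x(yx))z.$$
\end{df}

Local groups and local Moufang loops are examples. Put $L_xy:=xy$ and $P_xy:=x(yx)$. From $L_{x^{-1}}L_x=\id$ we get $L_{(x^{-1})^{-1}}=L_x$. Since $L_x1=x$, an identity between elements can be checked on their left translations. In this way we obtain $(x^{-1})^{-1}=x$ and, near $1$,
\begin{equation}\label{E:bol}
L_{x^{-1}}=L_x^{-1},\quad P_{x^{-1}}=P_x^{-1},\quad L_{P_xy}=L_xL_yL_x,\quad P_{P_xy}=P_xP_yP_x.
\end{equation}
The Bol identity also gives
\begin{equation}\label{E:auto}
(P_xy)(L_{x^{-1}}z)=L_x(yz).
\end{equation}
The equations $ay=b$ and $ya=b$ have the unique local solutions $a^{-1}b$ and $P_{a^{-1}}(ab)$. So both divisions exist and are expressed by the product and inversion.

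\begin{df}
A \textbf{local reflection space} is a hausdorff space $X$ with a point $o$ and a continuous map $(x,y)\mapsto s_xy$, defined near $(o,o)$, such that near $o$
$$s_xx=x,\qquad s_xs_xy=y,\qquad s_xs_yz=s_{s_xy}s_xz.$$
It is a \textbf{local symmetric space} if moreover, for $x,y$ near $o$, the equation $s_xy=y$ implies $x=y$.
\end{df}

These are the axioms of Loos \cite{Lo}, with continuity in place of smoothness and with the last axiom taken locally uniformly. Note that $s_{s_xy}=s_xs_ys_x$ near $o$.

The \textbf{core} of a local Bol loop $M$ is given by $o:=1$ and $s_xy:=P_x(y^{-1})$. As
\begin{equation}\label{E:core}
L_{s_xy}=L_xL_y^{-1}L_x,
\end{equation}
the core is a local reflection space. Also $P_x=s_xs_1$, so near $1$
\begin{equation}\label{E:hom}
P_x(s_yz)=s_{P_xy}(P_xz).
\end{equation}

\begin{df}
Let $J\subseteq\Z$ be an interval. A sequence $(x_k)_{k\in J}$ in a local reflection space is a \textbf{progression} if $x_{k+1}=s_{x_k}x_{k-1}$ whenever $k\pm1\in J$. The space has \textbf{no small progressions}, or is $\NSP$, if some neighborhood of $o$ contains no nonconstant progression indexed by $\Z$. A local Bol loop is $\NSP$ if its core is.
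\end{df}

In a group, the progressions are the sequences $g^kx_0$, so $\NSP$ is the usual condition of having no small subgroups.

\heading{Statement of the results}

We call a local Bol loop or a local reflection space \textbf{locally euclidean} if its base point has an open neighborhood homeomorphic to an open subset of some $\R^n$. We call it \textbf{analytic} if there is such a chart in which its operations are real analytic near the base point.

\begin{thm}\label{T:main}
Every locally euclidean local Bol loop is analytic. Every locally euclidean local symmetric space is analytic.
\end{thm}

The following part of the result does not depend on the Hilbert--Smith theorem.

\begin{thm}\label{T:nsp}\leavevmode
\begin{enumerate}
\item A locally euclidean local Bol loop is analytic if and only if it is $\NSP$.
\item A locally euclidean $\NSP$ local reflection space is analytic.
\end{enumerate}
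\end{thm}

The case $n=0$ is trivial. From now on $n\geq1$, and a fixed topological chart identifies a neighborhood of the base point with a neighborhood of $0$ in $\R^n$. We write $|\cdot|$ for the euclidean norm.

\heading{Progressions}

\begin{lemma}\label{L:prog}
A local reflection space has a neighborhood $U_0$ of $o$ such that, for every progression $(x_k)_{k\in J}$ in $U_0$:
\begin{enumerate}
\item $s_{x_i}x_j=x_{2i-j}$ whenever $i,j,2i-j\in J$;
\item if $J=\Z$, then $s_{x_{j+k}}s_{x_k}z=s_{x_j}s_{x_0}z$ for all $j,k\in\Z$ and $z\in U_0$.
\end{enumerate}
In particular, terms with equally spaced indices again form a progression.
\end{lemma}

\begin{proof}
Let the axioms hold on $U_1$. Choose $U_0\subseteq U_1$ with $s_yz,\ s_xs_yz\in U_1$ for all $x,y,z\in U_0$. The reverse of a progression is a progression, and by the third axiom so is its image under $s_{x_i}$. Hence $(s_{x_i}x_{i+m})_m$ and $(x_{i-m})_m$ are progressions. They agree at $m=0$ and $m=\pm1$, so they agree wherever both are defined. This is (1).

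The third axiom gives $s_{x_{k+1}}s_{x_k}=s_{x_k}s_{x_{k-1}}$ on $U_1$, so this map is independent of $k$. Evaluating $s_{x_{j+k+1}}s_{x_{j+k}}=s_{x_{k+1}}s_{x_k}$ at $s_{x_k}z$ and applying $s_{x_{j+k+1}}$ gives
$$s_{x_{j+k}}s_{x_k}z=s_{x_{j+k+1}}s_{x_{k+1}}z.$$
This proves (2).
\end{proof}

We shrink $U_0$ so that it lies in the chart and the finitely many identities used below hold for all arguments in $U_0$. For the core of a local Bol loop, these include \eqref{E:bol}--\eqref{E:hom}.

\section{Consequences of NSP}

\noindent In this section and the next, $X$ is a locally euclidean $\NSP$ local reflection space. Our aim here is to join nearby points by geodesics.

Fix a closed ball $W$ centered at $o$, so small that $W':=\{s_xy: x,y\in W\}$ lies in $U_0$ and contains no nonconstant progression indexed by $\Z$. Note that $W\subseteq W'$.

\begin{df}
A \textbf{geodesic} is a continuous map $\gamma:[a,b]\to W$ such that $s_{\gamma(t)}\gamma(u)=\gamma(2t-u)$ whenever $t,u,2t-u\in[a,b]$.
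\end{df}

Restrictions and affine reparametrizations of geodesics are geodesics. Repeated reflection gives the \textbf{identity principle}: two geodesics on $[a,b]$ that agree on a nondegenerate subinterval are equal.

\heading{Finite progressions}

\begin{lemma}\label{L:closed}
A progression $x_0,\dots,x_N$ in $W$ with $x_0=x_N$ is constant.
\end{lemma}

\begin{proof}
Assume $N\geq 1$, and put $x_{-k}:=s_{x_0}x_k$ for $0\leq k\leq N$. Then $x_{-N},\dots,x_N$ is a progression in $W'$, and $x_{-N}=x_N$. Extend it to $\Z$ with period $2N$. The recurrence also holds at the index $N$, because
$$x_{N+1}=x_{1-N}=s_{x_0}x_{N-1}=s_{x_N}x_{N-1}.$$
So we have a progression in $W'$ indexed by $\Z$, which must be constant.
\end{proof}

\begin{lemma}\label{L:equi}
For each $\epsilon>0$ there is $\delta>0$ such that every progression $x_0,\dots,x_N$ in $W$ satisfies $|x_i-x_j|<\epsilon$ whenever $|i-j|\leq\delta N$.
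\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $|s_zx-s_zy|<\epsilon$ whenever $x,y,z\in W$ and $|x-y|<\eta$. There is $m\geq1$ such that every progression $(y_k)_{|k|\leq m}$ in $W$ has $|y_0-y_1|<\eta$. Otherwise a diagonal subsequence would converge to a nonconstant progression in $W$ indexed by $\Z$.

Put $\delta:=1/(4m+4)$, and suppose $0<h:=j-i\leq\delta N$. Then $\delta N\geq1$. Choose an integer $r$ such that $c:=2r-i$ satisfies $|c-N/2|\leq1$. Then $0\leq r\leq N$. The indices $c-kh$ with $|k|\leq m$ lie within $1+m\delta N\leq N/4$ of $N/2$. So $(x_{c-kh})_{|k|\leq m}$ is a progression in $W$, and $|x_c-x_{c-h}|<\eta$. Finally, $s_{x_r}$ sends $x_c$ to $x_i$ and $x_{c-h}$ to $x_j$.
\end{proof}

\begin{lemma}\label{L:trap}
For every neighborhood $U$ of $o$ there is a neighborhood $U'$ of $o$ such that each finite progression in $W$ with both endpoints in $U'$ lies in $U$.
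\end{lemma}

\begin{proof}
We may take $U$ open. Suppose there are progressions in $W$ whose endpoints tend to $o$, each with a term outside $U$. If their lengths $N$ are bounded along a subsequence, a limit contradicts Lemma \ref{L:closed}.

So let $N\to\infty$. Consider the piecewise linear paths $[0,1]\to W$ with $k/N\mapsto x_k$. They are equicontinuous by Lemma \ref{L:equi}, so a subsequence converges uniformly to a path $\gamma$. By Lemma \ref{L:prog}(1), $\gamma$ is a geodesic. It leaves $U$, and $\gamma(0)=\gamma(1)=o$. For large $m$, the progression $(\gamma(k/m))_{0\leq k\leq m}$ contradicts Lemma \ref{L:closed}.
\end{proof}

\heading{Midpoints and geodesics}

\begin{lemma}\label{L:mid}
There is a neighborhood $U\subseteq W$ of $o$ such that, for all $p,q\in U$, the equation $s_zp=q$ has exactly one solution $z=\md(p,q)$ in $W$. The map $\md$ is continuous.
\end{lemma}

\begin{proof}
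Choose an open $U_1\subseteq W$ containing $o$ with $s_xy\in W$ for all $x,y\in U_1$. If $z\in W$ and $s_zo=o$, then $(o,z,o)$ is a progression, so $z=o$. By compactness of $W\setminus U_1$, for $p,q$ near $o$ all solutions $z\in W$ of $s_zp=q$ lie in $U_1$.

If $x$ and $y$ are solutions in $W$, then $s_xy\in W$. It is again a solution, since
$$s_{s_xy}p=s_xs_ys_xp=s_xs_yq=s_xp=q.$$
Thus any two solutions extend to a progression in $W$ indexed by $\Z$, and so they coincide.

It follows that $(p,z)\mapsto(p,s_zp)$ is injective near $(o,o)$. By invariance of domain, it is a homeomorphism between neighborhoods of $(o,o)$. This gives existence and continuity.
\end{proof}

\begin{prop}\label{P:geo}
There are an open neighborhood $V$ of $o$ and a compact set $V'$, with $V\subseteq V'\subseteq\operatorname{int}W$, such that:
\begin{enumerate}
\item for all $p,q\in V$ there is exactly one geodesic $\gamma_{pq}:[0,1]\to W$ from $p$ to $q$, and it lies in $V'$;
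\item $\gamma_{pq}(t)$ is continuous in $(p,q,t)$;
\item $\gamma_{pq}$ tends uniformly to $o$ as $p,q\to o$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $U$ as in Lemma \ref{L:mid}. Choose a compact neighborhood $V'\subseteq U\cap\operatorname{int}W$ of $o$ such that $s_x\md(p,q)\in W$ for $x,p,q\in V'$. By Lemma \ref{L:trap}, there is an open $V\subseteq V'$ containing $o$ such that finite progressions in $W$ with endpoints in $V$ lie in $V'$.

Let $p,q\in V$, and let $x_0,\dots,x_N$ be a progression in $W$ from $p$ to $q$. It lies in $V'$, so we can put $y_k:=\md(x_k,x_{k+1})$. For $0<k<N$, the point $z:=s_{x_k}y_{k-1}$ lies in $W$, and
$$s_zx_k=s_{x_k}s_{y_{k-1}}x_k=s_{x_k}x_{k-1}=x_{k+1}.$$
Hence $z=y_k$. So $x_0,y_0,x_1,y_1,\dots,x_N$ is a progression in $W$ from $p$ to $q$. It is the only one that refines the given progression in this way.

Starting from $(p,q)$ and iterating, we get a map from the dyadic rationals of $[0,1]$ into $V'$. By Lemma \ref{L:equi} it is uniformly continuous, with a modulus independent of $p$ and $q$. By Lemma \ref{L:prog}(1), its continuous extension $\gamma_{pq}$ is a geodesic. Any geodesic from $p$ to $q$ has the same dyadic values, which proves (1). The dyadic values depend continuously on $(p,q)$, so the common modulus gives (2). Since $\gamma_{oo}$ is constant, (3) follows from (2).
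\end{proof}

\section{Finite frames}

\noindent We now show that a map preserving the reflections is the identity as soon as it fixes a suitable finite set. We keep $V$ and $V'$ from Proposition \ref{P:geo}.

Call a continuous map $\alpha:V'\to W$ \textbf{admissible} if $\alpha(s_xy)=s_{\alpha x}(\alpha y)$ whenever $x,y,s_xy\in V'$. Such a map sends geodesics in $V'$ to geodesics.

\begin{lemma}\label{L:two}
Let $p,q\in V$ and $0\leq a<b\leq1$. Suppose $\gamma_{pq}(a)$ and $\gamma_{pq}(b)$ lie in $V$ and are fixed by an admissible map $\alpha$. Then $\alpha$ fixes every point of $\gamma_{pq}$.
\end{lemma}

\begin{proof}
The geodesics $\gamma_{pq}$ and $\alpha\circ\gamma_{pq}$ agree on $[a,b]$ by uniqueness. Apply the identity principle.
\end{proof}

\begin{prop}\label{P:frame}
There are $e_0,\dots,e_n\in V$ such that every admissible map fixing these points is the identity on $V$.
\end{prop}

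\begin{proof}
Choose open neighborhoods $V_0\subseteq V_1\subseteq\dots\subseteq V_n=V$ of $o$ such that geodesics with endpoints in $V_k$ lie in $V_{k+1}$, for $k<n$.

Given $e_0,\dots,e_k$, let $S_k$ be the set of points of $V$ fixed by all admissible maps that fix $e_0,\dots,e_k$. We choose the $e_k$ inductively so that either $S_k$ has nonempty interior, or $S_k\cap V_k$ contains a homeomorphic copy $C_k$ of $[0,1]^k$. Start with $e_0:=o$ and $C_0:=\{o\}$.

Let $k<n$. If $S_k$ has nonempty interior, put $e_{k+1}:=e_k$. Otherwise choose $e=e_{k+1}\in V_0\setminus S_k$, and define the continuous map
$$c:C_k\times[\tfrac12,1]\to V_{k+1},\qquad c(x,t):=\gamma_{ex}(t).$$
Its image lies in $S_{k+1}$ by Lemma \ref{L:two}.

We claim that $c$ is injective. Suppose $c(x,t)=c(x',t')$ with $t\leq t'$, and put $\theta:=t/t'$. The geodesics $u\mapsto\gamma_{ex'}(u)$ and $u\mapsto\gamma_{ex}(\theta u)$ agree at $u=0$ and $u=t'$, where their values lie in $V$. So they agree on $[0,t']$, and hence on $[0,1]$. Thus $x'=\gamma_{ex}(\theta)$. If $\theta<1$, then $\gamma_{ex}(\theta)=x'$ and $\gamma_{ex}(1)=x$ both lie in $S_k$, and Lemma \ref{L:two} gives $e\in S_k$. This contradicts the choice of $e$. So $\theta=1$ and $(x,t)=(x',t')$. We let $C_{k+1}$ be the image of $c$.

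By invariance of domain, a copy of $[0,1]^n$ in $V$ has nonempty interior. So in either case $S_n$ has an interior point $p$. For any $q\in V$, an initial segment of $\gamma_{pq}$ lies in $S_n$, and Lemma \ref{L:two} gives $q\in S_n$.
\end{proof}

\section{A local group of translations}

\noindent In this section and the next, $M$ is a locally euclidean $\NSP$ local Bol loop. We apply the last two sections to its core, and build a local Lie group from products of translations. Only products of bounded length are used, which lets us keep their domains fixed.

\heading{Words}

Put $d:=n(n+2)$ and $R:=6\cdot5^d$. Let $B_0$ be a small closed ball about $1$, and let $B:=B_0\cup B_0^{-1}$. Then $B=B^{-1}$, and $B$ is a Peano continuum, being the union of two cells with a common point.

A \textbf{word} is a finite sequence $w=(x_1,\dots,x_r)$ in $B$. Its inverse is $w^{-1}:=(x_r^{-1},\dots,x_1^{-1})$. We put
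$$\alpha_w:=P_{x_1}\cdots P_{x_r},\qquad \beta_w:=L_{x_1^{-1}}\cdots L_{x_r^{-1}},\qquad \lambda_w:=L_{x_1}\cdots L_{x_r}$$
and
$$E(w):=\bigl(\alpha_w(e_0),\dots,\alpha_w(e_n),\lambda_w(1)\bigr).$$
The three maps are the identity when all the letters are $1$. So we can take $B\subseteq V$ so small that, for every word $w$ of length at most $2R$:
\begin{itemize}
\item $\alpha_w,\beta_w,\lambda_w$ are defined on $V'$ and map it into $W$;
\item $E(w)\in V^{n+2}$.
\end{itemize}
For these words, \eqref{E:hom} and \eqref{E:auto} show, by induction on the length, that $\alpha_w$ is admissible and that
\begin{equation}\label{E:word}
\alpha_w(y)\cdot\beta_w(1)=\lambda_w(y)\qquad(y\in V).
\end{equation}

\begin{lemma}\label{L:rigid}
Let $u,v$ be words of length at most $R$. If $E(u)=E(v)$, then $\alpha_u=\alpha_v$ and $\lambda_u=\lambda_v$ on $V$.
\end{lemma}

\begin{proof}
Let $w:=v^{-1}u$. By the cancellation rules in \eqref{E:bol}, $\alpha_w$ fixes each $e_i$ and $\lambda_w(1)=1$. Proposition \ref{P:frame} gives $\alpha_w=\id$ on $V$. Now \eqref{E:word} with $y=1$ gives $\beta_w(1)=1$, and then \eqref{E:word} gives $\lambda_w=\id$ on $V$. Compose with $\alpha_v$ and $\lambda_v$, respectively, and cancel again.
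\end{proof}

For $r\leq R$ let
$$\Sigma_r:=\{E(w): w\in B^r\}\subseteq V^{n+2}\subseteq\R^d.$$
Each $\Sigma_r$ is a Peano continuum, hence locally path connected, and has covering dimension at most $d$. Appending the letter $1$ shows that $\Sigma_r\subseteq\Sigma_{r+1}$. We write $\mathbf 1$ for the value of $E$ on the empty word.

By Lemma \ref{L:rigid}, and since $E$ takes values in $V^{n+2}$, the rule $E(u)E(v):=E(uv)$ gives well-defined products
$$\Sigma_a\times\Sigma_b\to\Sigma_{a+b}\qquad(a+b\leq R).$$
They are compatible with the inclusions, have identity $\mathbf 1$, and are associative whenever the total length is at most $R$.

If $3a\leq R$, then $E(u)^{-1}:=E(u^{-1})$ is well defined on $\Sigma_a$. Indeed, $E(u)=E(v)$ implies
$$E(u^{-1})=E(u^{-1}vv^{-1})=E(u^{-1}uv^{-1})=E(v^{-1}).$$
This is a two-sided inverse. All these operations are continuous, because the maps $B^a\to\Sigma_a$ and their products are quotient maps of compact hausdorff spaces.

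\heading{A dimension count}

We use \v{C}ech cohomology with integer coefficients. We also use Alexandroff's theorem \cite[Chapter VIII]{HW}: the dimension of a nonempty finite-dimensional compact metric space $Y$ is the largest $k$ such that $\check H^k(Y,A)\neq0$ for some closed $A\subseteq Y$.

\begin{lemma}\label{L:stable}
Let $K\subseteq Y$ be nonempty compact metric spaces with $\dim K=\dim Y<\infty$. There is $\epsilon>0$ with the following property. If $h_t:K\to Y$, $0\leq t\leq1$, is a homotopy such that $h_0$ is the inclusion and each $h_t$ moves each point by less than $\epsilon$, then $h_1(K)\cap K\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $k:=\dim K$. Take a closed $A\subseteq K$ and $0\neq\xi\in\check H^k(K,A)$. By continuity of \v{C}ech cohomology, $\xi$ is the restriction of a class $\xi'\in\check H^k(K,A')$, for some closed neighborhood $A'$ of $A$ in $K$. Choose $\epsilon$ such that $A'$ contains all points of $K$ within $\epsilon$ of $A$.

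Suppose $h_1(K)\cap K=\emptyset$. Then the compact set
$$C:=A'\cup h_1(K)\cup\bigcup_{t}h_t(A)$$
satisfies $C\cap K=A'$. By excision, $\check H^k(K\cup C,C)\cong\check H^k(K,A')$. Since $\check H^{k+1}(Y,K\cup C)=0$, the class $\xi'$ is the restriction of some $\xi''\in\check H^k(Y,C)$.

The maps $h_t:(K,A)\to(Y,C)$ form a homotopy of pairs, so $\xi=h_0^*\xi''=h_1^*\xi''$. But $h_1(K)\subseteq C$, so $h_1^*\xi''=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:nbhd}
There is $m$ with $1\leq m\leq5^d$ such that $\Sigma_{2m}$ is a neighborhood of $\mathbf 1$ in $\Sigma_{4m}$.
\end{lemma}

\begin{proof}
The $d+2$ integers $\dim\Sigma_{5^j}$, $0\leq j\leq d+1$, are nondecreasing and lie between $0$ and $d$. So $\dim\Sigma_m=\dim\Sigma_{5m}$ for some $m=5^j\leq5^d$. Take $\epsilon$ from Lemma \ref{L:stable} for $K:=\Sigma_m$ and $Y:=\Sigma_{5m}$.

Choose a path connected neighborhood $O$ of $\mathbf 1$ in $\Sigma_{4m}$ such that $|gk-k|<\epsilon$ for all $g\in O$ and $k\in K$. Given $g\in O$, take a path $g_t$ in $O$ from $\mathbf 1$ to $g$, and apply the lemma to $h_t(k):=g_tk$. We obtain $k,k'\in K$ with $gk=k'$. Since $6m\leq R$, we conclude that $g=k'k^{-1}\in\Sigma_{2m}$.
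\end{proof}

\heading{The local Lie group}

The next theorem is obtained in \cite[Sections 8 and 9]{Go}, where it is the form in which the Local H5 is proved. It also follows from \cite{DG} and \cite[p.~185]{MZ}.

\begin{thm}[Goldbring]\label{T:gold}
A locally compact, locally connected local group which, for some $k$, contains no homeomorphic copy of $[0,1]^k$ is locally isomorphic to a Lie group.
\end{thm}

Choose a set $G$ with $\mathbf 1\in G=G^{-1}\subseteq\Sigma_{2m}$ that is open in $\Sigma_{4m}$. Products of two elements of $G$ lie in $\Sigma_{4m}$, so $\{(g,h)\in G\times G: gh\in G\}$ is open in $G\times G$. With this set as the domain of the product, $G$ is a local group in the sense of \cite{Go}. It is locally compact, locally connected, and contained in $\R^d$. So Theorem \ref{T:gold} gives the following.

\begin{cor}\label{C:lie}
$G$ is locally isomorphic to a Lie group.
\end{cor}

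By Lemma \ref{L:rigid}, $G$ acts locally on $M$ by $E(w)\cdot z:=\lambda_w(z)$. The orbit map $\pi(g):=g\cdot1$ is the last coordinate of $g$, so it is continuous. For $x\in B$, let $\ell_x$ be the value of $E$ on the one-letter word $x$. The map $x\mapsto\ell_x$ is continuous and sends a neighborhood of $1$ into $G$. Near $1$ we have
\begin{equation}\label{E:ell}
\pi(\ell_x)=x,\qquad\pi(\ell_x\ell_y)=xy,\qquad\ell_x^{-1}=\ell_{x^{-1}},\qquad\ell_x\ell_y\ell_x=\ell_{P_xy}.
\end{equation}

\section{Local H5 for NSP local Bol loops}

\noindent We now transfer the analytic structure from $G$ to $M$ and prove Theorem \ref{T:nsp}. Identify a neighborhood of $\mathbf 1$ in $G$ with a neighborhood of the identity in a Lie group, and fix a norm on its Lie algebra $\fg$. We write $e^v$ for $\exp v$.

\begin{lemma}\label{L:linear}
There is a linear subspace $\fm\subseteq\fg$ such that $x\mapsto\log\ell_x$ is a homeomorphism from a neighborhood of $1$ in $M$ onto a neighborhood of $0$ in $\fm$.
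\end{lemma}

\begin{proof}
For small $\rho>0$, let
$$\Gamma:=\{v\in\fg: |v|\leq\rho \text{ and } e^v=\ell_x\text{ for some }x\in B\}.$$
In this definition necessarily $x=\pi(e^v)$, so $x$ is close to $1$. The set $\Gamma$ is compact and contains $0$. If $\rho$ is small enough, then:
\begin{enumerate}
\item[(a)] $\Gamma=-\Gamma$;
\item[(b)] if $u,v\in\Gamma$ and $w:=\log(e^ue^ve^u)$ has $|w|\leq\rho$, then $w\in\Gamma$;
\item[(c)] if $v\in\Gamma$, then $v/2\in\Gamma$.
\end{enumerate}
Here (a) and (b) come from \eqref{E:ell}. For (c), let $e^v=\ell_x$ and $y:=\md(1,x)$. Then $P_y1=s_y1=x$, so $\ell_y^2=\ell_x$. As $\ell_y$ is close to $\mathbf 1$, it must be $e^{v/2}$.

Let $v\in\Gamma$. From $e^{(k+1)v}=e^ve^{(k-1)v}e^v$, together with (a) and (b), we get $kv\in\Gamma$ for all $k\in\Z$ with $|kv|\leq\rho$. By (c) and compactness, $tv\in\Gamma$ for all $t\in\R$ with $|tv|\leq\rho$. Thus $\fm:=\R\Gamma$ is closed, and $\Gamma$ is its intersection with the closed $\rho$-ball.

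For $u,v\in\fm$, property (b) now gives
$$u+v=\lim_{t\to0}\,t^{-1}\log\bigl(e^{tu/2}e^{tv}e^{tu/2}\bigr)\in\fm.$$
So $\fm$ is a linear subspace. The maps $x\mapsto\log\ell_x$ and $v\mapsto\pi(e^v)$ are continuous and mutually inverse near $1\in M$ and $0\in\fm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nsp}(1)]
Let $M$ be $\NSP$. The stabilizer $H:=\pi^{-1}(1)$ is a closed sublocal group of $G$. By Cartan's closed subgroup theorem, it agrees near $\mathbf 1$ with $\exp\fh$ for a subalgebra $\fh\subseteq\fg$. Since $\ell_x\in H$ only for $x=1$, we have $\fm\cap\fh=0$. Hence the analytic map
$$\Phi:\fm\times\fh\to G,\qquad\Phi(v,u):=e^ve^u,$$
defined near $0$, is an immersion at $0$.

Each $g$ near $\mathbf 1$ factors as $\ell_{\pi(g)}h$, where $h:=\ell_{\pi(g)}^{-1}g\in H$, and both factors tend to $\mathbf 1$ with $g$. So $\Phi$ maps every neighborhood of $0$ onto a neighborhood of $\mathbf 1$. This forces $\dim\fm+\dim\fh=\dim\fg$. Therefore $\Phi$ is an analytic isomorphism near $0$, and $\log\ell_{\pi(g)}$ is the first component of $\Phi^{-1}(g)$.

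Use the chart of Lemma \ref{L:linear}. By \eqref{E:ell}, the product of $M$ becomes
$$(v,v')\mapsto\operatorname{pr}_{\fm}\Phi^{-1}(e^ve^{v'}),$$
and inversion becomes $v\mapsto-v$. Both are analytic.

Conversely, suppose that the product is $C^1$ in some chart. Near $1$, the derivative of $x\mapsto s_xy=x(y^{-1}x)$ is close to twice the identity, and $s_yy=y$. Thus $|s_xy-y|\geq\frac32|x-y|$ near $1$. A progression indexed by $\Z$ that stays close to $1$ has $x_{2k}=s_{x_k}x_0$, so
$$|x_{2^j}-x_0|\geq(3/2)^j|x_1-x_0|\qquad\text{for all } j\geq 0.$$
Hence $x_1=x_0$, and the progression is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nsp}(2)]
Let $X$ be a locally euclidean $\NSP$ local reflection space. By Lemma \ref{L:mid}, $q(x):=s_xo$ is a homeomorphism near $o$, with inverse $\sqrt x:=\md(o,x)$. Define
$$L_x:=s_{\sqrt x}s_o,\qquad xy:=L_xy,\qquad x^{-1}:=s_ox.$$
Then $o$ is a two-sided identity. Since $\sqrt{s_ox}=s_o\sqrt x$, we have $L_{x^{-1}}=s_os_{\sqrt x}=L_x^{-1}$. With $a:=\sqrt x$ and $b:=\sqrt y$,
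$$L_xL_yL_x=s_{s_as_ob}\,s_o=L_{q(s_as_ob)},\qquad L_xL_y^{-1}L_x=s_{s_ab}\,s_o=L_{q(s_ab)}.$$
Evaluating the first formula at $o$ gives $q(s_as_ob)=x(yx)$, so we have a local Bol loop. By the second formula and \eqref{E:core}, $q$ is a local isomorphism from $X$ to the core of this loop. The loop is therefore $\NSP$, and so analytic by (1). Hence its core is analytic, and so is $X$.
\end{proof}

\section{Locally euclidean local Bol loops are NSP}

\noindent It remains to exclude small progressions. We need two facts about transformation groups. The first is Newman's theorem \cite{Ne}, in the form given by Dress \cite[Lemma 3]{Dr}.

\begin{thm}[Newman]\label{T:newman}
Let $O\subseteq\R^n$ be a bounded connected open set containing an open ball of radius $\rho$. Let $T$ be a homeomorphism of $\overline O$ of prime order with $T(O)=O$. Then some power of $T$ moves some point by at least $\rho$.
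\end{thm}

\begin{thm}[Hilbert--Smith; {\cite[Theorem 1.1]{OA}}]\label{T:HS}
A locally compact second countable hausdorff group that acts faithfully and continuously on a connected second countable hausdorff $n$-manifold without boundary is a Lie group.
\end{thm}

Let $D_r$ be the open ball of radius $r$ about $0$ in $\R^n$.

\begin{lemma}\label{L:small}
Let $f_k:\overline{D}_{4r}\to\R^n$, $k\in\Z$, be an equicontinuous family with $f_0=\id$ and $|f_k(z)-z|<r$ for all $k$ and $z$. Suppose $f_j(f_k(z))=f_{j+k}(z)$ whenever $|z|\leq3r$. Then $f_1=\id$ on $D_{2r}$.
\end{lemma}

\begin{proof}
Each $f_k$ is injective on $D_{2r}$. So $f_k(D_{2r})$ is open and connected, and it meets $D_{2r}$ at $f_k(0)$. Thus $O:=\bigcup_kf_k(D_{2r})$ is open and connected, with $D_{2r}\subseteq O\subseteq D_{3r}$.

The $f_k$ define an equicontinuous action of $\Z$ on $\overline O$ that preserves $O$. By the Arzel\`a--Ascoli theorem, their uniform closure $K$ is a compact metrizable group of homeomorphisms of $\overline O$. This group also preserves $O$. Indeed, if $g=\lim f_{k_i}$ and $z\in O$, then $f_{-k_i}(gz)\to z$. So $f_{-k_i}(gz)\in O$ for large $i$, and therefore $gz\in O$.

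The action of $K$ on $O$ is faithful, so $K$ is a Lie group by Theorem \ref{T:HS}. If $K$ were nontrivial, it would contain an element of prime order. But every element of $K$ moves points by at most $r$, while $O\supseteq D_{2r}$. This contradicts Theorem \ref{T:newman}.
\end{proof}

\begin{lemma}\label{L:coresym}
The core of a locally euclidean local Bol loop is a local symmetric space.
\end{lemma}

\begin{proof}
Fix a small $r>0$. Let $x,y$ be sufficiently close to $1$, and suppose $s_xy=y$. The map $f:=L_xL_y^{-1}$ moves the points of $\overline{D}_{4r}$ by less than $r$, and $f^2=\id$ there by \eqref{E:core}. Apply Lemma \ref{L:small} with $f_k:=f$ for odd $k$ and $f_k:=\id$ for even $k$. (Here $K$ is finite, so Theorem \ref{T:HS} is not needed.) We get $y=f(y)=L_x1=x$.
\end{proof}

\begin{prop}\label{P:nsp}
Every locally euclidean local symmetric space is $\NSP$.
\end{prop}

\begin{proof}
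Choose $r$ with $\overline{D}_{4r}\subseteq U_0$. Choose a compact neighborhood $U\subseteq D_{2r}$ of $o$ so small that, for all $x,y\in U$, the map $s_xs_y$ moves each point of $\overline{D}_{4r}$ by less than $r$, and $s_xy=y$ implies $x=y$.

Let $(x_k)_{k\in\Z}$ be a progression in $U$, and put $f_k:=s_{x_k}s_{x_0}$. This family is equicontinuous on $\overline{D}_{4r}$ because $U$ is compact. For $|z|\leq3r$, Lemma \ref{L:prog}(2) gives
$$f_j(f_k(z))=s_{x_{j+k}}s_{x_k}s_{x_k}s_{x_0}z=f_{j+k}(z).$$
By Lemma \ref{L:small}, $x_0=f_1(x_0)=s_{x_1}x_0$. Hence $x_1=x_0$, and the progression is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Combine Lemma \ref{L:coresym} and Proposition \ref{P:nsp} with Theorem \ref{T:nsp}.
\end{proof}

\begin{nrmk}
Theorem \ref{T:HS} is in \cite{MZ} for $n\leq2$ and in \cite{Pa} for $n=3$. For actions by Lipschitz homeomorphisms it is in \cite{RS}. In the core of a local Bol loop we have $f_k=P_{x_k}P_{x_0^{-1}}$, so a Lipschitz product makes the $f_k$ uniformly Lipschitz. Thus Theorem \ref{T:main} is independent of \cite{OA} when $n\leq3$. The same is true in every dimension for local Bol loops whose product is Lipschitz in some chart.
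\end{nrmk}

\section{Global loops and a counterexample}

\noindent We finish with the global form of the theorem and a limit on how far associativity can be weakened. Both use the following observation.

\heading{Uniqueness of the analytic structure}

Suppose a product with two-sided identity is analytic in a chart centered at the identity. Then
\begin{equation}\label{E:taylor}
xy=x+y+O(|x|^2+|y|^2),
\end{equation}
so the squaring map has derivative $2\id$ at $0$. This linear map has no resonances. By Poincar\'e's linearization theorem \cite[\S25]{Ar}, there is an analytic change of coordinates after which $xx=2x$ near $0$. We call such a chart \textbf{normal}.

\begin{lemma}\label{L:unique}
A continuous local homomorphism between two analytic products with identity is linear in normal charts. In particular, the germ of an analytic structure that makes a given product analytic at its identity is unique.
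\end{lemma}

\begin{proof}
Such a map $f$ satisfies $f(x/2)=f(x)/2$ near $0$. By \eqref{E:taylor}, in both charts we have
$$x+y=\lim_{k\to\infty}2^k\bigl((2^{-k}x)(2^{-k}y)\bigr).$$
Hence $f$ is additive near $0$. Being continuous, it is linear.
\end{proof}

\heading{Connected Bol loops}

A \textbf{topological Bol loop} is a hausdorff space with a loop structure that satisfies the Bol identity and has a continuous product and continuous divisions $\backslash$ and $/$. It is a local Bol loop at its identity.

\begin{cor}
A connected locally euclidean topological Bol loop $M$ has a unique real analytic structure for which the product and both divisions are analytic. In particular, this holds for connected locally euclidean Moufang loops.
\end{cor}

\begin{proof}
Let $a,b\in M$. Consider triples of germs of analytic structures at $a$, $b$ and $ab$. Call such a triple \emph{adapted at} $(a,b)$ if the product is analytic at $(a,b)$, and $x\mapsto xb$ and $y\mapsto ay$ are local analytic isomorphisms at $a$ and $b$.

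An adapted triple is determined by its third member. The condition on that member is that
$$x\circ y:=(x/b)(a\backslash y)$$
be analytic at its identity $ab$. This isotope of $M$ is again a Bol loop \cite{Ro}. So by Theorem \ref{T:main} and Lemma \ref{L:unique}, there is exactly one adapted triple at each $(a,b)$.

Charts representing this triple are also adapted at all nearby pairs. Hence, for fixed $a$, the first germ is locally constant in $b$. Since $M$ is connected, it is independent of $b$, and these germs define an analytic structure $\mathcal A_1$ on $M$. In the same way, the second and third germs define structures $\mathcal A_2$ and $\mathcal A_3$. For the third we use that $\{(x,y): xy=c\}$ is homeomorphic to $M$, and so is connected.

Adaptedness at $(a,1)$ and at $(1,b)$ gives $\mathcal A_1=\mathcal A_3=\mathcal A_2$. So the product is analytic, and the divisions are analytic by the implicit function theorem. Uniqueness follows from the uniqueness of adapted triples.
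\end{proof}

\heading{Laws in two variables do not suffice}

Any two elements of a Moufang loop lie in a subgroup, and one might hope that this property alone implies analyticity. It does not. We claim no novelty for examples of this kind (compare \cite{HS}), and include one for completeness.

\begin{prop}
There is a commutative topological loop on $\R^3$ which has no small subgroups, in which any two elements lie in a subgroup isomorphic to $\R^2$, and whose product is not analytic in any chart at the identity.
\end{prop}

\begin{proof}
Let $f$ be a positive continuous function on the space of flags $(l,P)$, where $l\subseteq P$ are a line and a plane through $0$. For each plane $P$, define a homeomorphism $h_P$ of $P$ by $h_P(0):=0$ and $h_P(x):=f(\R x,P)\,x$ for $x\neq 0$. Put
$$x\circ y:=h_P^{-1}(h_Px+h_Py)\qquad\text{for any plane }P\ni x,y.$$
If $x$ and $y$ are linearly dependent, the result is $x+y$ for every such $P$, so the product is well defined. It is continuous because the space of planes is compact.

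Each plane is a subgroup isomorphic to $\R^2$. In particular, $\circ$ is commutative and $(-x)\circ(x\circ y)=y$, so we have a topological loop. The powers of $x$ are its integer multiples, so there are no small subgroups. Multiplication by any nonzero scalar is an automorphism.

Suppose $\circ$ is analytic in some chart, and let $\varphi$ be a normal chart. Since $x\circ x=2x$, we have $\varphi(x/2)=\varphi(x)/2$ near $0$. By \eqref{E:taylor},
$$\varphi(x\circ y)=2^k\varphi(2^{-k}x\circ2^{-k}y)=\varphi(x)+\varphi(y)+O(2^{-k})$$
for $x,y$ near $0$ and all $k$. So $\circ$ is associative near $0$, and hence everywhere by scaling.

It remains to choose $f$ so that $\circ$ is not associative. Let $a,b,c$ be a basis and $P_0:=\langle a,b\rangle$. Take $f(\R a,P_0)=2$ and $f(\R b,P_0)=1$. Take $f=1$ on all flags whose plane is $\langle a,c\rangle$, $\langle b,c\rangle$ or $\langle a+c,b-c\rangle$. Then
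$$(a\circ c)\circ(b-c)=a+b,\qquad a\circ(c\circ(b-c))=a\circ b\in\R(2a+b),$$
and these are different.
\end{proof}

This loop satisfies every law in two variables that holds in abelian groups. So no family of such laws can replace the Bol identity in Theorem \ref{T:main}.

\end{document}
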